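\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\PP}{\Pi_{\mathrm P}}
\newcommand{\PE}{\Pi_{\mathrm E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diag}{diag}

\title{The exact price of minimaxity in prediction and estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much risk must be sacrificed on a ball of radius $r$ when
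an arbitrary procedure is replaced by one that is minimax on all of $\R^d$.
For Kullback--Leibler prediction in independent Gamma scale models, and in
location models with bounded noise densities and eight moments, this price
is $-\log(1-e^{-d^2/2r^2})+o(1)$ as $d\to\infty$, until it approaches the
minimax risk. The model enters this formula only through the norm. For a
normal mean under squared error, the price is
$d\erf\{d^{-1/2}\log^+(r/d^{3/4})\}+O(\sqrt d)$, uniformly in $r$ and
$d\ge3$, and it decays exponentially in $d^3/r^4$ below the critical radius
$d^{3/4}$. The upper bounds come from a tilted Jeffreys density and a least
superharmonic majorant. Random priors give the matching lower bounds.
\end{abstract}

\noindent\emph{MSC:} Primary 62C20, 62F15; secondary 62C10, 62C15.

\noindent\emph{Keywords:} Bayesian prediction, Gamma scale model,
Kullback--Leibler loss, minimaxity, restricted Bayes problem, superharmonic
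majorant.

\section{Introduction}\label{sec:intro}

We study how restrictive minimaxity is in problems with a Stein effect.
A statistician has a preferred procedure, which may come from a subjective
prior, an empirical Bayes method, or any other source. We seek a minimax
procedure whose risk is almost as small at every point of a given region.
The least excess risk that can be guaranteed, whatever the preferred
procedure, will be called the price of minimaxity. We evaluate it for
predictive densities in Gamma and general location models, and for
estimators of a normal mean.

Since Stein \cite{stein56}, minimax shrinkage rules have mostly been found
one family at a time. For a normal mean the standard tool is
superharmonicity of the marginal density or of its square root
\cite{stein81,fsw98}, and multiple shrinkage accommodates several targets
\cite{george86,bsg26}. Predictive counterparts are due to Komaki
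\cite{komaki01} and to George, Liang and Xu \cite{glx06}. Our starting point
is the theorem of Li and Komaki \cite{lk26} that, in Gamma models with
$d\ge3$, a Markov potential prior centered at any target dominates the
Jeffreys prior. Their lower bound on the improvement is exponentially small
in $d$, while the minimax risk is of order $d$. This leaves open how much a
minimax rule can gain, and which kinds of prior information it can use.

For Bayes rules, the question is the restricted Bayes problem of Hodges and
Lehmann \cite{hl52}; see also \cite{em71,bickel83,kg26}. The closest earlier
work is that of Berger \cite{berger82} and Chen \cite{chen88}. They showed
that, for a conjugate normal prior, the Stein effect allows a minimax
estimator to keep most of the Bayes gain. We treat all priors and all
procedures, and we prove matching lower bounds.

In prediction, the price on a ball of radius $r$ is
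\[
 -\log\bigl(1-e^{-d^2/(2r^2)}\bigr)+O(d^{-1/6}).
\]
This is a total over the $d$ coordinates. It vanishes exactly when
$r=o(d)$, a range far larger than the radius $O(\sqrt d)$ that contains the
vectors with bounded coordinates. In normal estimation, the price is
\[
 d\,\erf\Bigl(\frac{\log^+(r/d^{3/4})}{\sqrt d}\Bigr)+O(\sqrt d).
\]
The critical radius is now $d^{3/4}$, and for $r=O(\sqrt d)$ the price is
exponentially small in $d$. Prediction and estimation therefore obey
different laws, although their sufficient conditions for minimaxity are
parallel \cite{glx06}.

The proofs have three parts. For prediction, we tilt the Jeffreys density
to obtain the full Stein gain and spend that gain on mixing with the
preferred density. Mixing is a standard device under logarithmic loss
\cite{yang00}. For estimation, we replace the square root of a marginal
density by its least superharmonic majorant. This variational problem is a
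form of Huber's minimization of Fisher information \cite{huber64}, and
related constructions for normal priors appear in
\cite{berger82,marazzi85,chen88}. The new step is a sharp bound on its cost
for an arbitrary prior. The lower bounds borrow from information theory:
random coding and approximation of output distributions \cite{hv93},
Poisson codebooks \cite{ab15}, and Gaussian weights on an infinite codebook
\cite{lb14}. A different problem with arbitrary rules, that of matching the
better of two discrete denoisers, was studied by Ordentlich \cite{ord}.

Section~\ref{sec:main} states the results and relates the price to Bayes
risks. Sections~\ref{sec:pred} and~\ref{sec:est} construct the minimax
rules. Section~\ref{sec:lower} gives the lower bounds and completes the
proofs, and Section~\ref{sec:ex} contains two examples. Information
estimates and a compactness argument are deferred to the appendices.

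\section{Models and main results}\label{sec:main}

Each problem below has a parameter $\theta\in\R^d$, a norm $|\cdot|$, a
nonnegative risk $R(\theta,\delta)$, and a finite minimax value $\bar R$.
Let $\mathcal M$ be the class of rules with risk at most $\bar R$ on all of
$\R^d$. The \emph{price of minimaxity} at radius $r>0$ is
\begin{equation}\label{eq:price}
 \Pi(r)=\sup_{\delta}\ \inf_{\delta^*\in\mathcal M}\ \sup_{|\theta|\le r}
 \{R(\theta,\delta^*)-R(\theta,\delta)\},
\end{equation}
where $\delta$ ranges over all measurable rules. It is nondecreasing in $r$
and at most $\bar R$. It is nonnegative because some rule has zero risk at
the origin. By translation invariance, any other center gives the same
value. We write $\norm{\cdot}$ for the Euclidean norm. The positive
constants $C$ and $\kappa$ may change from line to line.

\subsection{Prediction in Gamma and location models}

We observe $X=\theta+\xi$ and predict $Y=\theta+\eta$. The $2d$ noise
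coordinates are independent and have known laws, with $\E\xi_i=0$. For a
fixed $H<\infty$ we assume that
\begin{equation}\label{eq:assume}
 \text{each $\xi_i$ and $\eta_i$ has a density bounded by $H$ and an eighth
 moment at most $H$.}
\end{equation}
In this problem, constants depend only on $H$. A predictive density
$q(y\mid x)$ has risk
$R(\theta,q)=\E_\theta\log\{p_\theta(Y)/q(Y\mid X)\}$.

Let $p_A$ be the density of the ancillary vector $A=Y-X=\eta-\xi$. The
predictive density under the flat (Jeffreys) prior is
$q_J(y\mid x)=p_A(y-x)$. Its risk is the constant
$C_J=\sum_iI(\xi_i;A_i)$, where $I$ denotes mutual information. It is
minimax \cite{lb04}, so $\bar R=C_J$; this also follows from
Lemma~\ref{lem:info}(2) on letting $\tau\to\infty$. Put
\[
 K_i=\Var\{\E(\xi_i\mid A_i)\},\qquad K=\diag(K_1,\dots,K_d),\qquad
 \norm{\theta}_K^2=\sum_i\theta_i^2/K_i .
\]
By Lemma~\ref{lem:info}, $\kappa\le K_i\le C$ and $\kappa d\le C_J\le Cd$.
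Let $\PP$ be the price \eqref{eq:price} for the norm $\norm{\cdot}_K$.

The Gamma model of \cite{lk26} has this form after taking logarithms, with
$\theta_i$ the logarithm of the $i$th scale. If $G_i,G_i'$ are independent
unit-scale Gamma variables with the observed and future shapes $a_i,b_i$,
then $\xi_i=\log G_i-\psi(a_i)$ and $\eta_i=\log G_i'$, where $\psi$ is the
digamma function. Condition \eqref{eq:assume} holds when the shapes lie in
a fixed compact subset of $(0,\infty)$. In the decomposition
$\log G_i=\log(G_i+G_i')+\log\{G_i/(G_i+G_i')\}$, the first term is
independent of $A_i$ and the second is a function of $A_i$. Hence
$K_i=\psi'(a_i)-\psi'(a_i+b_i)$. The same matrix governs the tail of the
Markov potential in \cite{lk26}.

Define $F(\lambda)=-\log(1-e^{-\lambda})$ for $\lambda>0$, with
$F(\infty)=0$.

\begin{theorem}\label{thm:pred}
Assume \eqref{eq:assume} and $d\ge d_0(H)$.
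\begin{enumerate}
\item For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$,
depending on $\varepsilon$ and $H$, such that
\[
 \Bigl|\PP(r)-F\Bigl(\frac{d^2}{2r^2}\Bigr)\Bigr|\le C_\varepsilon d^{-1/6}
 \qquad\text{for }0<r\le e^{(1-\varepsilon)C_J/2}.
\]
\item For every predictive density $q$, the density $q^*$ in
\eqref{eq:qstar} is minimax and satisfies, for all $\theta\in\R^d$,
\begin{equation}\label{eq:pred-pointwise}
 R(\theta,q^*)\le R(\theta,q)
 +F\Bigl(\frac{d^2}{2\norm{\theta}_K^2}\Bigr)+Cd^{-1/6}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus a single rule attains the price at all these radii. The remaining radii
are covered by monotonicity: $\PP(r)/C_J\to1$ as $d\to\infty$, uniformly in
$r\ge e^{C_J/2}$.

\subsection{Estimation of a normal mean}

Let $X=\theta+Z$ with $Z\sim N_d(0,I)$, and let
$R(\theta,\delta)=\E_\theta\norm{\delta(X)-\theta}^2$, so that $\bar R=d$.
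Let $\PE$ be the price \eqref{eq:price} for the Euclidean norm. In this
problem, constants are universal. Recall that
$\erf(x)=2\pi^{-1/2}\int_0^xe^{-t^2}\dd t$.

\begin{theorem}\label{thm:est}
Let $d\ge3$.
\begin{enumerate}
\item For every $r>0$,
\[
 \Bigl|\PE(r)-d\,\erf\Bigl(\frac{\log^+(r/d^{3/4})}{\sqrt d}\Bigr)\Bigr|
 \le C\sqrt d .
\]
\item For $C\sqrt d\le r\le d^{3/4}$,
\[
 \kappa\sqrt d\,e^{-Cd^3/r^4}\le\PE(r)\le C\sqrt d\,e^{-\kappa d^3/r^4}.
\]
The upper bound holds for $\sqrt d\le r\le d^{3/4}$.
\item For every estimator $\delta$ there is a minimax estimator $\delta^*$
such that, for all $\theta\in\R^d$,
\[
 R(\theta,\delta^*)\le R(\theta,\delta)
 +\sqrt{d/\pi}\,\log\bigl(1+d^{-3/2}\norm{\theta}^2\bigr)+C\sqrt d .
\]
\end{enumerate}
In each upper bound, the minimax estimator can be chosen admissible.
\end{theorem}

Part~1 shows that the coefficient $\sqrt{d/\pi}$ in part~3 is
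asymptotically the best possible. Admissible estimators are generalized
Bayes \cite{brown71}, so the upper bounds are attained by priors.

\subsection{Reduction to Bayes risks}

In either problem, the Bayes gain of a finite measure $\nu$ is
\[
 B(\nu)=\sup_\delta\int\{\bar R-R(\theta,\delta)\}\,\nu(\mathrm d\theta).
\]
The price is large whenever adding mass to a prior can substantially reduce
its gain.

\begin{lemma}\label{lem:lower}
For all finite measures $\nu$ and $\nu'$,
\[
 B(\nu)-B(\nu+\nu')\le\Pi(r)\,\nu(\R^d)+\bar R\,\nu(|\theta|>r).
\]
\end{lemma}

\begin{proof}
Let $\delta$ be Bayes for $\nu$, and let $\epsilon>0$. Choose
$\delta^*\in\mathcal M$ whose risk exceeds that of $\delta$ by at most
$\Pi(r)+\epsilon$ on the ball. Outside the ball the excess is at most
$\bar R$. The gain of $\delta^*$ under $\nu'$ is nonnegative. Use $\delta^*$
in the supremum defining $B(\nu+\nu')$ and let $\epsilon\downarrow0$.
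\end{proof}

For upper bounds in the normal problem it suffices to consider priors. The
following lemma is proved in Appendix~\ref{app:dual}.

\begin{lemma}\label{lem:dual}
In the normal problem, let $\rho:\R^d\to[0,\infty]$. Suppose that, for every
finitely supported probability measure $\nu$, some minimax estimator has
Bayes risk within $\int\rho\dd\nu$ of the smallest Bayes risk. Then for
every $\delta$ there is an admissible minimax $\delta^*$ with
$R(\theta,\delta^*)\le R(\theta,\delta)+\rho(\theta)$ for all $\theta$.
\end{lemma}

\section{Construction of the minimax predictive density}\label{sec:pred}

Put $w=K^{-1/2}X$, $\vartheta=K^{-1/2}\theta$ and $\zeta=K^{-1/2}\xi$, so
that $w=\vartheta+\zeta$ and $\norm\vartheta=\norm\theta_K$. Write $[z]_t$
for the projection of a real number $z$ onto $[-t,t]$.

The variable $\E(\zeta_i\mid A_i)$ has mean zero, variance one, and a
bounded eighth moment. Let $e_i$ be $[\E(\zeta_i\mid A_i)]_{d^{1/6}}$ minus
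its mean. It is a function of $Y_i-X_i$, and
\begin{equation}\label{eq:e}
\begin{gathered}
 \E e_i=0,\qquad \E e_i^8\le C,\qquad |\E e_i\zeta_i-1|\le Cd^{-1/6},\\
 \Lambda_i(\alpha):=\log\E\exp(\alpha e_i)
 \le\tfrac12\alpha^2(1+Cd^{-1/6})\qquad(|\alpha|\le d^{-1/6}).
\end{gathered}
\end{equation}
The last bound is Taylor's formula with $\E e_i^2\le1$ and
$|\alpha e_i|\le2$. Define
\[
 Q(w)=d^{3/2}+\norm w^2,\qquad
 g_i(w)=\Bigl[\frac{d\,w_i}{Q(w)}\Bigr]_{d^{-1/6}},
\]
and
\begin{equation}\label{eq:q0}
 q_0(y\mid x)=q_J(y\mid x)
 \exp\sum_{i=1}^d\{g_i(w)e_i-\Lambda_i(g_i(w))\}.
\end{equation}
Under $q_J(\cdot\mid x)$ the vector $y-x$ has the law of $A$. Hence
$q_0(\cdot\mid x)$ is a probability density.

\begin{lemma}\label{lem:tilt}
There is a constant $C_1$ such that the function
$\lambda(w)=(1-C_1d^{-1/6})\,d^2/\{2Q(w)\}$ is positive for $d\ge d_0(H)$
and satisfies
\[
 C_J-R(\theta,q_0)\ge\E_\theta\lambda(w)\qquad(\theta\in\R^d).
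\]
\end{lemma}

\begin{proof}
The exponent in \eqref{eq:q0} is bounded, and its expectation is
$C_J-R(\theta,q_0)$. For $0\le t\le1$, let $w^{i,t}$ be $w$ with its $i$th
coordinate replaced by $\vartheta_i+t\zeta_i$. Since $w^{i,0}$ is
independent of $e_i$,
\begin{equation}\label{eq:interp}
 \E\{g_i(w)e_i\}
 =\E\Bigl\{e_i\zeta_i\int_0^1\partial_ig_i(w^{i,t})\dd t\Bigr\}.
\end{equation}
Where the projection is inactive, $\partial_ig_i(z)=d/Q-2dz_i^2/Q^2$ with
$Q=Q(z)$. Where it is active, the derivative is zero and
$1\le d^{7/3}z_i^2/Q^2\le d^{5/6}z_i^2/Q$. In both cases,
\[
 |\partial_ig_i(z)-d/Q(z)|\le2d^{11/6}z_i^2/Q(z)^2 .
\]
Put $Q_0=Q(\vartheta)$ and $\rho=d^{-3/4}\norm\zeta$. The function
$\sqrt Q$ is $1$-Lipschitz and at least $d^{3/4}$, so
\begin{equation}\label{eq:Qratio}
 (1+\rho)^{-2}\le Q(w^{i,t})/Q_0\le(1+\rho)^2,\qquad \E\rho^8\le Cd^{-2}.
\end{equation}
Therefore
\[
 \Bigl|\partial_ig_i(w^{i,t})-\frac d{Q_0}\Bigr|
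 \le\frac d{Q_0}\{(1+\rho)^2-1\}
 +\frac{4d^{11/6}(\vartheta_i^2+\zeta_i^2)(1+\rho)^4}{Q_0^2}.
\]
By H\"older's inequality, the right side times $|e_i\zeta_i|$ has
expectation at most $Cd^{3/4}/Q_0+Cd^{11/6}(1+\vartheta_i^2)/Q_0^2$. Summing
\eqref{eq:interp} and using $d+\norm\vartheta^2\le Q_0$ gives
\[
 \sum_i\E\{g_i(w)e_i\}\ge(1-Cd^{-1/6})\,d^2/Q_0 .
\]
Next, $\sum_ig_i(w)^2\le d^2/Q(w)$, and \eqref{eq:Qratio} gives
$\E\{1/Q(w)\}\le(1+Cd^{-1/4})/Q_0$. By \eqref{eq:e},
\[
 \sum_i\E\Lambda_i(g_i(w))\le(1+Cd^{-1/6})\,d^2/(2Q_0).
\]
The gain is thus at least $(1-Cd^{-1/6})d^2/(2Q_0)$. The same bound on
$\E\{1/Q(w)\}$ completes the proof.
\end{proof}

Given any predictive density $q$, define
\begin{equation}\label{eq:qstar}
 q^*(y\mid x)=e^{-\lambda(w)}q_0(y\mid x)+(1-e^{-\lambda(w)})\,q(y\mid x).
\end{equation}

\begin{proposition}\label{prop:pred-upper}
The density $q^*$ is minimax and satisfies \eqref{eq:pred-pointwise}.
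\end{proposition}

\begin{proof}
Keeping only the first term of \eqref{eq:qstar} gives
$R(\theta,q^*)\le R(\theta,q_0)+\E_\theta\lambda(w)\le C_J$. Keeping only
the second gives $R(\theta,q^*)\le R(\theta,q)+\E_\theta F(\lambda(w))$.
Since $|F'(\lambda)|=1/(e^\lambda-1)\le\min(\lambda^{-1},\lambda^{-2})$,
\begin{equation}\label{eq:Flip}
 |F(\lambda)-F(\lambda')|
 \le\min\{|\log(\lambda/\lambda')|,\ |1/\lambda-1/\lambda'|\}.
\end{equation}
The first bound and \eqref{eq:Qratio} yield
$\E_\theta F(\lambda(w))\le F(d^2/(2Q_0))+Cd^{-1/6}$. By the second,
replacing $Q_0$ with $\norm\theta_K^2$ costs at most $2d^{-1/2}$.
\end{proof}

\section{Construction of the minimax estimator}\label{sec:est}

Put $S=\norm Z^2$ and $\chi=S-d$, and let $p_k$ be the chi-square density
with $k$ degrees of freedom. We use the elementary identities
\begin{equation}\label{eq:chisq}
 tp_d(t)=d\,p_{d+2}(t),\qquad \E(\chi;S>t)=2d\,p_{d+2}(t),\qquad
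 \E\{\chi f(S)\}=2\E\{Sf'(S)\},
\end{equation}
the last for Lipschitz $f$. The density $p_{d+2}$ has its mode at $d$, and
Stirling's formula gives
$\kappa\sqrt d\le\E\chi_+=2d\,p_{d+2}(d)\le\sqrt{d/\pi}$. By the
Berry--Esseen theorem, every interval $J$ satisfies
\begin{equation}\label{eq:BE}
 \bigl|\E(S;S\in J)-d\,\Prob\{N(d,2d)\in J\}\bigr|\le C\sqrt d .
\end{equation}
If $J$ has length $2\ell$, the normal probability is at most
$\erf\{\ell/(2\sqrt d)\}$, with equality when $J$ is centered at $d$.

\subsection{The least superharmonic majorant}

Fix a prior probability $\nu$ with compact support. In this section, $\E$
refers to $\theta\sim\nu$ and $X=\theta+Z$. Let $\phi$ be the $N_d(0,I)$
density, $m=\nu*\phi$, $h=\sqrt m$ and $s=\nabla\log m$. Then
\begin{equation}\label{eq:tweedie}
 s(X)=-\E(Z\mid X),\qquad (\Delta m/m)(X)=\E(\chi\mid X),
\end{equation}
and the Bayes estimator is $x+s(x)$. The function $h$ has Gaussian decay,
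while $s$ and $\Delta m/m$ grow at most polynomially.

Let $\dot H^1=\{f\in L^{2d/(d-2)}(\R^d):\nabla f\in L^2\}$, a Hilbert space
with norm $\norm{\nabla f}_{L^2}$. Hardy's inequality states that, on this
space,
\begin{equation}\label{eq:hardy}
 \int\norm{\nabla f}^2\ge\frac{(d-2)^2}4\int\frac{f^2}{\norm x^2}
 \ge\frac{d^2}{36}\int\frac{f^2}{\norm x^2}.
\end{equation}
Let $u$ be the element of least norm in the closed convex set
$\{u\in\dot H^1:u\ge h\}$. It is the least superharmonic majorant of $h$,
but we need only the projection inequality
\begin{equation}\label{eq:VI}
 \int\nabla u\cdot\nabla f\ge0
 \qquad\text{whenever }f\in\dot H^1\text{ and }u+f\ge h .
\end{equation}
Define
\[
 s^*=2\nabla u/u,\qquad \delta_\nu^*(x)=x+s^*(x),\qquad v=\log(u^2/m)\ge0 .
\]
Then $\nabla v=s^*-s$. The Bayes risk of $\delta^*_\nu$ exceeds that of the
posterior mean by
\[
 \mathcal R=\E\norm{\nabla v(X)}^2,
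\]
which is finite because $m\norm{s^*}^2\le4\norm{\nabla u}^2$. Inside
expectations we omit the argument $X$.

\begin{lemma}\label{lem:VI}
The estimator $\delta_\nu^*$ is minimax. Moreover, if $k\ge0$ is bounded and
continuous on $[0,\infty)$ and $\tilde k(t)=\int_0^tk(z)e^{-z}\dd z$, then
\begin{equation}\label{eq:cross}
 \E\{k(v)\,s^*\cdot\nabla v\}
 \le-\frac12\int u^2\,\tilde k(v)\norm{s^*}^2\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:VI} to $f=\phi(\cdot-\theta)/(u+\epsilon)$ with
$\epsilon>0$. With $s_\epsilon=2\nabla u/(u+\epsilon)$, it reads
$\E_\theta(2Z\cdot s_\epsilon+\norm{s_\epsilon}^2)\le0$, that is,
$\E_\theta\norm{Z+s_\epsilon}^2\le d$. Fatou's lemma gives
$R(\theta,\delta_\nu^*)\le d$.

Now let $f=u\tilde k(v)$. Then
$0\le f\le\norm k_\infty(u-h^2/u)\le2\norm k_\infty(u-h)$, and
\begin{equation}\label{eq:gradf}
 \nabla f=\tfrac12u\,\tilde k(v)s^*+(m/u)\,k(v)\nabla v\in L^2 .
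\end{equation}
Thus \eqref{eq:VI} applies to a small negative multiple of $f$, and
$\int\nabla u\cdot\nabla f\le0$. Substituting $\nabla u=us^*/2$ gives
\eqref{eq:cross}.
\end{proof}

\subsection{Two bounds for the excess Bayes risk}

The first bound contains a free function $G$. Its integrand can be maximized
over the value of $v$, so it requires no further knowledge of $u$.

\begin{lemma}\label{lem:master}
Let $G\in C^1[0,\infty)$ satisfy $G(0)=0$ and $0\le G'\le1$. Put
$W=d^2/(72\norm X^2)$ and $\omega(t)=e^t(1-e^{-t})^2$. Then
\begin{equation}\label{eq:master}
 \mathcal R\le\E\bigl[\chi G(v)+S\{1-G'(v)\}+\chi_+-W\omega(v)\bigr].
\end{equation}
Also, with $U=4\Delta h/h=2\Delta m/m-\norm s^2$,
\begin{equation}\label{eq:sure}
 \mathcal R\le9d^{-2}\,\E\bigl(\norm X^2U_+^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(t)=G(t)+1-e^{-t}$. By \eqref{eq:tweedie} and integration by parts,
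\[
 \E\{\chi g(v)\}=\int g(v)\Delta m=-\E\{g'(v)\,s\cdot\nabla v\}
 =\E\{g'(v)(\norm{\nabla v}^2-s^*\cdot\nabla v)\}.
\]
There is no boundary term, because $0\le g(v)\le2v\le4u/h$ and both
$\nabla m/h$ and $\Delta m/h$ have Gaussian decay. Apply \eqref{eq:cross}
with $k=g'$. Since $k(t)\ge e^{-t}$, we have $\tilde k(t)\ge(1-e^{-t})/2$,
and therefore
\[
 \E\{\chi g(v)\}\ge\E\{G'(v)\norm{\nabla v}^2\}
 +\int me^{-v}\norm{\nabla v}^2+\frac14\int u^2(1-e^{-v})\norm{s^*}^2 .
\]
Let $f=u(1-e^{-v})$, whose gradient is \eqref{eq:gradf} with $k=1$. As
$(m/u)^2=me^{-v}$, the last two terms sum to at least
$\frac12\int\norm{\nabla f}^2$. As $f^2=m\,\omega(v)$, inequality
\eqref{eq:hardy} bounds this below by $\E\{W\omega(v)\}$. Hence
\[
 \E\{G'(v)\norm{\nabla v}^2\}\le\E\{\chi G(v)+\chi_+-W\omega(v)\}.
\]
For the rest of $\mathcal R$, use the identity
\begin{equation}\label{eq:square}
 \norm{\nabla v}^2=\norm s^2+2s^*\cdot\nabla v-\norm{s^*}^2 .
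\end{equation}
By \eqref{eq:cross} with $k=1-G'$, and since $\norm s^2\le\E(S\mid X)$,
\[
 \E[\{1-G'(v)\}\norm{\nabla v}^2]\le\E[\{1-G'(v)\}S].
\]
Adding the two bounds proves \eqref{eq:master}.

Finally, \eqref{eq:square} and \eqref{eq:cross} with $k=1$ give
$\mathcal R\le4\int\norm{\nabla h}^2-4\int\norm{\nabla u}^2$. Now take
$f=u-h\ge0$. By \eqref{eq:hardy},
\[
 \mathcal R\le8\int f\Delta h-4\int\norm{\nabla f}^2
 \le\int\Bigl(2fhU_+-\frac{d^2f^2}{9\norm x^2}\Bigr).
\]
Maximizing the integrand over $f$ proves \eqref{eq:sure}.
\end{proof}

\begin{proposition}\label{prop:est-upper}
Let $L(t)=\log(1+d^{-3/2}t^2)$. Then
\begin{equation}\label{eq:R1}
 \mathcal R\le\sqrt{d/\pi}\;\E L(\norm\theta)+C\sqrt d .
\end{equation}
If $\nu$ is supported in $\{\norm\theta\le r\}$, then also
\begin{align}
 \mathcal R&\le d\,\erf\{L(r)/(2\sqrt d)\}+C\sqrt d,\label{eq:R2}\\
 \mathcal R&\le C(1+r^2/d)\exp\{-\kappa d^3/(d+r^2)^2\}.\label{eq:R3}
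\end{align}
\end{proposition}

\begin{proof}
For $t\ge\ell\ge0$,
\begin{equation}\label{eq:T}
 \chi(t-\ell)-W\omega(t)\le
 T_\ell:=\chi_+\{1+\log^+(e^{-\ell}\chi_+/W)\}.
\end{equation}
This is clear if $t\le\ell+1$. Otherwise $\omega(t)\ge e^{t-1}$, and it
follows by maximizing $\chi_+(t-\ell)-We^{t-1}$. Since
$\norm X^2\le2\norm\theta^2+2S$,
\[
 \chi_+/W\le144\,(\chi_+/\sqrt d)(1+S/d)\,e^{L(\norm\theta)} .
\]
The moments of $\chi/\sqrt d$ and $S/d$ are bounded uniformly in $d$, so
\begin{equation}\label{eq:ET}
 \E T_\ell\le\sqrt{d/\pi}\;\E\{L(\norm\theta)-\ell\}_++C\sqrt d .
\end{equation}
Taking $G(t)=t$ in \eqref{eq:master} and $\ell=0$ in \eqref{eq:T} proves
\eqref{eq:R1}.

For \eqref{eq:R2}, let $\ell=L(r)$. The density $p_{d+2}$ is unimodal and
vanishes at $0$ and $\infty$, so there is $S_0>0$ with
$p_{d+2}(S_0)=p_{d+2}(S_0+2\ell)$. Define $G$ by $G(0)=0$ and
\[
 G'(t)=\frac{p_{d+2}(S_0)}{p_{d+2}(S_0+2t)}\quad(0\le t\le\ell),
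 \qquad G'(t)=1\quad(t\ge\ell).
\]
Then $G'$ is continuous, $0<G'\le1$, and $G'(0)=G'(\ell)=1$. Put
$\Psi(t)=\chi G(t)+S\{1-G'(t)\}$. On $(0,\ell)$ we have
$G''/G'=1-d/(S_0+2t)$, and hence
\[
 \Psi'(t)=d\,G'(t)\Bigl(\frac S{S_0+2t}-1\Bigr).
\]
The maximum of $\Psi$ on $[0,\ell]$ is therefore at the point $t_S$ of that
interval nearest to $(S-S_0)/2$. For $t>\ell$,
$\Psi(t)=\Psi(\ell)+\chi(t-\ell)$. By \eqref{eq:master}, \eqref{eq:T} and
\eqref{eq:ET},
\[
 \mathcal R\le\E\Psi(t_S)+C\sqrt d .
\]
Let $J=(S_0,S_0+2\ell)$. The last identity in \eqref{eq:chisq} gives
$\E\{\chi G(t_S)\}=\E\{SG'(t_S);S\in J\}$, and $G'(t_S)=1$ for $S\notin J$.
Thus $\E\Psi(t_S)=\E(S;S\in J)$, and \eqref{eq:BE} proves \eqref{eq:R2}.

For \eqref{eq:R3}, put $\epsilon=d/(d+r^2)$. Since
$-\norm s^2\le2\epsilon s\cdot x+\epsilon^2\norm x^2$, formula
\eqref{eq:tweedie} gives $U\le\E(\Xi\mid X)$, where
\begin{align*}
 \Xi&=2\chi-2\epsilon Z\cdot X+\epsilon^2\norm X^2\\
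 &=(2-2\epsilon+\epsilon^2)\chi-2\epsilon(1-\epsilon)Z\cdot\theta
   -2\epsilon d+\epsilon^2(d+\norm\theta^2).
\end{align*}
As $2\epsilon r\le\sqrt d$, we have $\Xi\le V-\epsilon d$ with
$V=2\chi_++\sqrt d\,|Z\cdot\theta|/r$. Because $\epsilon\le1$, the normal
and chi-square tail bounds give
$\Prob(V>\epsilon d)\le Ce^{-\kappa\epsilon^2d}$. By the inequalities of
Jensen and H\"older,
\[
 \E(\norm X^2U_+^2)
 \le(\E\norm X^8)^{1/4}(\E V^8)^{1/4}\,\Prob(V>\epsilon d)^{1/2}
 \le C(d+r^2)\,d\,e^{-\kappa\epsilon^2d}.
\]
Inserting this in \eqref{eq:sure} proves \eqref{eq:R3}.
\end{proof}

\section{Random priors and proofs of the main results}\label{sec:lower}

Both lower bounds use a random discrete measure $\nu$ whose mean is a normal
distribution $\mu$. Averaging Lemma~\ref{lem:lower} over $\nu$ gives, for
every $t>0$,
\begin{equation}\label{eq:avg}
 \Pi(r)\ge\E\{B(\nu)-B(\nu+t\mu)\}-\bar R\,\mu(|\theta|>r).
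\end{equation}

\subsection{Prediction}

We choose $\nu$ so that $X$ cannot distinguish it from $\mu$, while $(X,Y)$
can. Let $m_\nu^{(1)}$ and $m_\nu^{(2)}$ be the marginal densities of $X$
and of $(X,Y)$ under $\nu$. For $\theta\sim\mu$, define
\begin{equation}\label{eq:infodens}
 i_1=\log\frac{p_\theta(X)}{m_\mu^{(1)}(X)},\qquad
 i_2=\log\frac{p_\theta(X,Y)}{m_\mu^{(2)}(X,Y)}.
\end{equation}
Then $\E i_1\ge0$, and $\E i_2-\E i_1$ is the Bayes risk $C_J-B(\mu)$.

\begin{proof}[Proof of Theorem~\ref{thm:pred}]
Proposition~\ref{prop:pred-upper} gives part~2 and the upper bound in
part~1. For the lower bound we may take $d$ large in terms of $\varepsilon$
and $H$, by enlarging $C_\varepsilon$. We may also take $r\ge d^{3/4}$,
since otherwise $F(d^2/(2r^2))\le Cd^{-1/6}$.

Let $\mu=N_d(0,\tau K)$ with $\tau=r^2/(d+d^{3/4})\ge\sqrt d/2$. Then
$\mu(\norm\theta_K>r)\le e^{-\sqrt d/8}$. By Lemma~\ref{lem:info}(2),
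\[
 B(\mu)\le\lambda:=(1+Cd^{-1/4})\,d^2/(2r^2)\le\sqrt d .
\]
Set
\[
 t=1/(e^\lambda-1),\qquad M=\lceil\exp(\E i_1+\varepsilon C_J/4)\rceil .
\]
We have $t\le1/\lambda\le r^2\le e^{(1-\varepsilon)C_J}$ and
$C_J\ge\kappa d$. So, for large $d$,
\begin{equation}\label{eq:rates}
 \log M\ge\E i_1+\varepsilon C_J/4,\qquad
 \log(tM)\le\E i_2-\varepsilon C_J/4 .
\end{equation}
Let $\nu$ be the empirical distribution of $M$ independent draws from $\mu$.

The Bayes predictive density is $m_\nu^{(2)}/m_\nu^{(1)}$. Hence
\[
 B(\nu)=\int m_\nu^{(2)}\log m_\nu^{(2)}-\int m_\nu^{(1)}\log m_\nu^{(1)}
        -\int m_\nu^{(2)}\log q_J ,
\]
and likewise for $t\mu$ and $\nu+t\mu$. All terms are finite, because the
densities are bounded and have finite second moments. The last term is
linear in $\nu$. With $\varphi(z)=\log(1+z)+z\log(1+1/z)$, it follows that
\begin{equation}\label{eq:Bdiff}
 B(\nu)-B(\nu+t\mu)=D_1-D_2-tB(\mu),\qquad
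 D_k=\int m_\nu^{(k)}\,\varphi\bigl(tm_\mu^{(k)}/m_\nu^{(k)}\bigr).
\end{equation}

By symmetry, $\E D_k$ may be computed with the data generated from the first
draw. At these data, $m_\nu^{(k)}/m_\mu^{(k)}=e^{i_k}/M+N_k$, where
$N_k\ge0$ is the contribution of the other draws. Given the first draw and
the data, $N_k$ has mean $(M-1)/M$. The function $z\mapsto\varphi(t/z)$ is
decreasing and convex, since its derivative is $-tz^{-2}\log(1+z/t)$.
Jensen's inequality and the bound $z\varphi'(z)\le1$ give
\[
 \E D_1\ge\E\varphi\Bigl(\frac t{1+e^{i_1}/M}\Bigr)
 \ge\varphi(t)-\E\log(1+e^{i_1}/M).
\]
Dropping $N_2$ gives $\E D_2\le\E\varphi(tMe^{-i_2})$.

For $0<\alpha\le1/16$ we have
$\log(1+z)\le\varphi(z)\le2z^\alpha/\alpha$. By \eqref{eq:rates} and
Lemma~\ref{lem:info}(3), both $\E\log(1+e^{i_1}/M)$ and $\E D_2$ are at most
\[
 (2/\alpha)\exp(C\alpha^2d-\alpha\varepsilon C_J/4).
\]
This is exponentially small in $d$ when $\alpha$ is a small multiple of
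$\varepsilon$. Our choice of $t$ gives
$\varphi(t)-t\lambda=\log(1+t)=F(\lambda)$. Thus \eqref{eq:avg} and
\eqref{eq:Bdiff} yield $\PP(r)\ge F(\lambda)-C_\varepsilon d^{-1}$. Finally,
$F(\lambda)\ge F(d^2/(2r^2))-Cd^{-1/4}$ by \eqref{eq:Flip}.
\end{proof}

\subsection{Estimation}

Here a Poisson process makes the average in \eqref{eq:avg} exactly
computable. Let $\{y_j\}$ be a Poisson process on $\R^d$ of constant
intensity $\varrho>0$, independent of $Z$. Put
\[
 f=\phi/\varrho,\qquad \Phi(z)=\sum_jf(y_j-z),\qquad \Phi_0=\Phi(0).
\]
The field $\Phi$ is stationary, with $\E\Phi_0=1$ and
$\E\nabla\Phi(0)=0$. We use the Mecke formula
\cite[Theorem~4.1]{lp17}. It says that the expected sum over the points $y$
of a function of $y$ and the configuration equals the integral, against
$\varrho\dd y$, of the expectation of that function with $y$ added to the
configuration.

\begin{lemma}\label{lem:poisson}
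Let $\sigma^2=r^2/(r^2+2d)$ and
\[
 \mathcal J(t)=\E\frac{Sf(Z)}{f(Z)+\Phi_0+t}\qquad(t\ge0).
\]
For all $\varrho,t>0$,
\begin{equation}\label{eq:poisson}
 \PE(r)\ge\sigma^2\{\mathcal J(0)-\mathcal J(t)-2td^2/r^2\}-de^{-d/7}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=r^2/(2d)$, and let $\mu=N_d(0,\tau I)$ have density $\phi_\tau$.
Then $\sigma^2=\tau/(1+\tau)$ and
$\mu(\norm\theta>r)=\Prob(S>2d)\le e^{-d/7}$. Let $\nu$ put mass
$\sigma^d\phi_\tau(\sigma y_j)/\varrho$ at each point $\sigma y_j$. Then
$\E\nu=\mu$, so $\nu$ is almost surely finite. Write $m_\nu=\nu*\phi$. The
posterior under $\mu$ is $N_d(\sigma^2x,\sigma^2I)$, which gives
\[
 m_\nu(x)=m_\mu(x)\,\Phi(\sigma x).
\]
The Bayes gain of a finite measure with marginal $m$ is
$\int\norm{\nabla m}^2/m$ \cite{brown71}; this follows from the first
identity in \eqref{eq:tweedie}. Apply it to
$m(x)=m_\mu(x)\{\Phi(\sigma x)+t\}$ and expand the square. The cross term has
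mean zero, so stationarity gives, for $t\ge0$,
\[
 \E B(\nu+t\mu)=\frac{(1+t)d}{1+\tau}
 +\sigma^2\,\E\frac{\norm{\nabla\Phi(0)}^2}{\Phi_0+t}.
\]
Since $\nabla\Phi(0)=\sum_jy_jf(y_j)$, the Mecke formula gives
\[
 \E\frac{\norm{\nabla\Phi(0)}^2}{\Phi_0+t}
 =\E\sum_jf(y_j)\frac{y_j\cdot\nabla\Phi(0)}{\Phi_0+t}
 =\E\frac{Z\cdot\{Zf(Z)+\nabla\Phi(0)\}}{f(Z)+\Phi_0+t}=\mathcal J(t).
\]
The sum is absolutely integrable: by the Cauchy--Schwarz inequality, its
absolute terms add to at most $\sum_jf(y_j)\norm{y_j}^2$, which has mean
$d$. In the last step, the term containing $Z\cdot\nabla\Phi(0)$ is odd in
$Z$. Now use \eqref{eq:avg} and $d/(1+\tau)=2\sigma^2d^2/r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
By Lemma~\ref{lem:VI} and Proposition~\ref{prop:est-upper}, we can apply
Lemma~\ref{lem:dual} with
$\rho(\theta)=\sqrt{d/\pi}\,L(\norm\theta)+C\sqrt d$. This proves part~3. We
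can also let $\rho$ be the right side of \eqref{eq:R2} or \eqref{eq:R3} on
the ball, and infinite outside it. Since
$L(r)\le2\log^+(r/d^{3/4})+\log2$, this proves the upper bounds in parts~1
and~2. In each case the estimator is admissible.

For the lower bound in part~1 we may assume $r\ge d^{3/4}$. Let
$\ell=2\log(r/d^{3/4})$ and $t=e^\ell$. Choose $\varrho$ so that
$f(Z)=e^{(d+\ell-S)/2}$. Jensen's inequality in $\Phi_0$ for
$\mathcal J(0)$, and $\Phi_0\ge0$ for $\mathcal J(t)$, give
\[
 \mathcal J(0)-\mathcal J(t)\ge
 \E\Bigl[S\Bigl\{\frac1{1+e^{(S-d-\ell)/2}}
                -\frac1{1+e^{(S-d+\ell)/2}}\Bigr\}\Bigr].
\]
The function $1/(1+e^{z/2})$ differs from the indicator of $z\le0$ by at
most $e^{-|z|/2}$, and $\sup_zzp_d(z)\le C\sqrt d$. By \eqref{eq:BE},
\[
 \mathcal J(0)-\mathcal J(t)\ge\E(S;|S-d|\le\ell)-C\sqrt d
 \ge d\,\erf\{\ell/(2\sqrt d)\}-C\sqrt d .
\]
Also $2td^2/r^2=2\sqrt d$ and $1-\sigma^2\le2/\sqrt d$. Thus
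\eqref{eq:poisson} proves part~1.

For the lower bound in part~2, let $C_2\sqrt d\le r\le d^{3/4}$ with $C_2$ a
large constant. Then $d\ge C_2^4$, $\sigma^2\ge1/2$, and
$T:=384d^2/r^2\le d/2$. Put
\[
 S_1=d+T,\qquad p=p_{d+2}(S_1),\qquad t=8dp/T,
\]
and choose $\varrho$ so that $f(Z)=te^{(S_1-S)/2}$. The expected number of
points with $\norm{y_j}^2\le S_1$ is $\E\{1/f(Z);S\le S_1\}=2p/t\le1/4$. By
\eqref{eq:chisq}, the contribution of the other points to $\Phi_0$ has mean
\[
 \Prob(S>S_1)\le\E(\chi;S>S_1)/T=t/4 .
\]
Hence $\Prob(\Phi_0\le t)\ge1/2$. When $\Phi_0\le t$ and $S\le S_1$, we have
$\Phi_0\le t\le f(Z)$. Therefore
\begin{align*}
 \mathcal J(0)-\mathcal J(t)
 &=\E\frac{S\,tf(Z)}{\{f(Z)+\Phi_0\}\{f(Z)+\Phi_0+t\}}\\
 &\ge\frac1{12}\E\{Se^{(S-S_1)/2};S\le S_1\}
 =\frac{dp}{12}\cdot\frac{2S_1}{d+2}\ge\frac{dp}{12}.
\end{align*}
Since $2td^2/r^2=dp/24$, inequality \eqref{eq:poisson} gives
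$\PE(r)\ge dp/48-de^{-d/7}$. Finally,
\[
 p=p_{d+2}(d)(1+T/d)^{d/2}e^{-T/2}\ge\kappa d^{-1/2}e^{-T^2/(4d)},
\]
and $T^2/(4d)\le d/16$. For $C_2$ large, $de^{-d/7}\le dp/96$. As
$T^2/(4d)$ is a constant multiple of $d^3/r^4$, this proves part~2.
\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{Exponential observations}

Take $a_i=b_i=1$ in the Gamma model, and write $\tilde x,\tilde y$ for the
variables on their original scale. With $\gamma$ denoting Euler's constant,
$K=I$, $C_J=(1-\gamma)d$ and $w_i=\log\tilde x_i+\gamma$. The variable
$\E(\zeta_i\mid A_i)=1-\log(1+\tilde y_i/\tilde x_i)$ is one minus a unit
exponential variable. It satisfies \eqref{eq:e} without truncation, so it
can serve as $e_i$; the exponent in \eqref{eq:q0} remains integrable. The
tilted density is then
\[
 q_0(\tilde y\mid\tilde x)=\prod_{i=1}^d
 \frac{\alpha_i\tilde x_i^{\alpha_i}}{(\tilde x_i+\tilde y_i)^{\alpha_i+1}},
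 \qquad\alpha_i=1+g_i(w).
\]
At the radii $d/4$, $d/2$ and $d$, the price converges to
$F(8)\approx0.0003$, $F(2)\approx0.145$ and $F(1/2)\approx0.933$ nats,
whereas the minimax risk is about $0.42d$. If $q$ is the true density at the
target $\theta=0$, then $q^*$ is minimax and has risk $O(d^{-1/6})$ at the
target.

\subsection{Bounded signal-to-noise ratio}

In the normal problem, fix $M\ge1$ and let $d\ge\max(3,M^4)$. By
Theorem~\ref{thm:est}(2), every estimator $\delta$ has an admissible minimax
replacement $\delta^*$ with
\[
 R(\theta,\delta^*)\le R(\theta,\delta)+C\sqrt d\,e^{-\kappa d/M^4}
 \qquad\text{whenever }d^{-1}\norm\theta^2\le M^2 .
\]
The error is negligible even if the total risk of $\delta$ is bounded. Every
rate, sharp constant and oracle inequality for $\delta$ on this set thus
passes to a generalized Bayes estimator that dominates $X$ on all of $\R^d$.
For instance, $\delta$ may be a thresholding rule or the nonparametric
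empirical Bayes estimator of Jiang and Zhang \cite{jz09}.

\section{Discussion}\label{sec:disc}

The two critical radii have a common interpretation. At distance $r$ from
the target, shrinkage supplies a gain of order $d^2/r^2$, and this gain pays
for protection against failure of the preferred rule. Under logarithmic
loss, the protection is a mixture and costs a constant. Under squared error,
\eqref{eq:master} ties its cost to the fluctuation of $\norm Z^2$, which has
order $\sqrt d$. Equating gain and cost gives $r\asymp d$ and
$r\asymp d^{3/4}$. Section~\ref{sec:lower} shows that no cheaper protection
exists.

The prediction theorem does not need an exact coupling such as the
beta--gamma decomposition. It does need $d$ large, so it complements the
domination theorem of \cite{lk26}, which holds for every $d\ge3$. The
density $q^*$ is explicit, but we do not claim that it is Bayes or
admissible. In estimation, $\delta_\nu^*$ is given by a convex variational
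problem, while the passage to an arbitrary $\delta$ uses compactness and
provides no algorithm. The exact constant in the exponent of
Theorem~\ref{thm:est}(2), and the price when the variance is unknown, are
not determined here.

\appendix

\section{Information estimates}\label{app:info}

\begin{lemma}\label{lem:info}
Assume \eqref{eq:assume}, and let $\mu=N_d(0,\tau K)$ with $\tau\ge1$.
\begin{enumerate}
\item $\kappa\le K_i\le C$ and $\kappa d\le C_J\le Cd$.
\item $B(\mu)\le(1+C\tau^{-1/2})\,d/(2\tau)$.
\item The variables in \eqref{eq:infodens} satisfy
$\E e^{\alpha(i_k-\E i_k)}\le e^{C\alpha^2d}$ for $|\alpha|\le1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence it suffices to treat one coordinate, and we drop its index.
Let $P_0$ and $P_1$ be the conditional laws of $\xi$ given a variable $T$
and given a pair $(T,T')$. The Cauchy--Schwarz inequality gives
\[
 \Bigl|\int z\dd(P_1-P_0)\Bigr|^2
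 \le\norm{P_1-P_0}_1\int z^2\dd(P_0+P_1).
\]
Take expectations and use the Cauchy--Schwarz and Pinsker inequalities, with
$\E\xi^4\le C$. This yields
\begin{equation}\label{eq:pinsker}
 \E\{\E(\xi\mid T,T')-\E(\xi\mid T)\}^2\le C\,I(\xi;T'\mid T)^{1/2}.
\end{equation}

(1) A density bounded by $H$ has variance at least $1/(12H^2)$. Hence
\[
 C\ge\Var\xi\ge K\ge\Cov(\xi,A)^2/\Var A=(\Var\xi)^2/\Var A\ge\kappa .
\]
With $T$ constant and $T'=A$, inequality \eqref{eq:pinsker} gives
$I(\xi;A)\ge\kappa$. This information is the differential entropy of $A$
minus that of $\eta$. The former is at most $C$ by the variance bound, and
the latter is at least $-\log H$.

(2) The Bayes rule uses the conditional density of $A$ given $X$, and $q_J$
uses its marginal density. So the gain is $I(A;X)$. Put $b=\tau K$, and let
$\phi_b$ be the $N(0,b)$ density. Then
$I(A;X)\le\E\log\{p(X\mid A)/\phi_b(X)\}$. The Gaussian logarithmic Sobolev
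inequality \cite{gross75} states that
\[
 \int p\log(p/\phi_b)\le\frac b2\int p\,[\{\log(p/\phi_b)\}']^2
\]
for every smooth positive probability density $p$. For $p=p(\cdot\mid A)$,
the derivative on the right is $\E(\xi\mid A,X=x)/b$. By \eqref{eq:pinsker},
\[
 I(A;X)\le\frac{\E\{\E(\xi\mid A,X)\}^2}{2b}
 \le\frac{K+C\,I(\xi;X\mid A)^{1/2}}{2\tau K}.
\]
The normal law maximizes entropy for a given variance, so
$I(\xi;X\mid A)\le\frac12\log(1+\Var\xi/b)\le C/\tau$. This proves (2).

(3) Suppose that $T$ has a density $p\le C$ and that $\E T^2\le C$. By the
Cauchy--Schwarz inequality,
\[
 \E p(T)^{-1/2}=\int\sqrt p\le\{\pi\,\E(1+T^2)\}^{1/2},
\]
so $\E e^{|\log p(T)|/2}\le C$. By Jensen's inequality, the same holds for a
conditional density bounded by $C$. This applies to $\xi$, $\eta$, $A$ and
$X/\sqrt\tau$, and to $X/\sqrt\tau$ given $A$. In one coordinate,
\begin{align*}
 i_1&=\log p_\xi(\xi)-\log p_X(X),\\
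 i_2&=\log p_\xi(\xi)+\log p_\eta(\eta)-\log p_A(A)-\log p(X\mid A).
\end{align*}
Up to an additive constant, each is a signed sum of at most four such
logarithms. H\"older's inequality gives $\E e^{|i_k-\E i_k|/8}\le C$.
Taylor's formula then bounds the moment generating function by
$e^{C\alpha^2}$ for $|\alpha|\le1/16$. Multiplying over the coordinates
proves (3).
\end{proof}

\section{From priors to arbitrary estimators}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Put $b(\theta)=\min\{d,R(\theta,\delta)+\rho(\theta)\}$. Let $\nu$ be a
finitely supported probability measure. Apply the hypothesis to the
normalized restriction of $\nu$ to $\{b<d\}$, or take the estimator $X$ if
this restriction is zero. We obtain a minimax $\delta'$ with
\begin{equation}\label{eq:feasible}
 \int R(\theta,\delta')\dd\nu\le\int b\dd\nu .
\end{equation}

Consider the Hilbert space of estimators with $R(0,\cdot)<\infty$, whose
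squared norm is $R(0,\cdot)$. All the sampling distributions have the same
null sets. Each $R(\theta,\cdot)$ is convex and, by Fatou's lemma, lower
semicontinuous. It is therefore weakly lower semicontinuous. For a finite
set $\Theta_0\ni0$ and $\epsilon>0$, the set
\[
 \mathcal C(\Theta_0,\epsilon)
 =\{\delta':R(\theta,\delta')\le b(\theta)+\epsilon
   \text{ for all }\theta\in\Theta_0\}
\]
is thus convex and weakly compact.

Suppose it were empty. The vectors in $\R^{\Theta_0}$ that lie
coordinatewise above some risk vector form a convex set, and this set would
be disjoint from $\{z:z_\theta<b(\theta)+\epsilon,\ \theta\in\Theta_0\}$. A
separating hyperplane would give a probability $\nu$ on $\Theta_0$ with
$\int R(\theta,\delta')\dd\nu\ge\int b\dd\nu+\epsilon$ for every $\delta'$
of finite risk. This contradicts \eqref{eq:feasible}.

By the finite intersection property, the closed convex set of estimators
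with risk at most $b$ everywhere is nonempty. Let $\delta^*$ be its unique
element of least norm. An estimator whose risk is nowhere larger than that
of $\delta^*$ belongs to the same set and has no larger norm, so it equals
$\delta^*$ almost everywhere. Hence $\delta^*$ is admissible.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ab15} Anantharam, V. and Baccelli, F. (2015). Capacity and error
exponents of stationary point processes under random additive displacements.
\emph{Adv. Appl. Probab.} \textbf{47} 1--26.
\bibitem{berger82} Berger, J. (1982). Bayesian robustness and the Stein
effect. \emph{J. Amer. Statist. Assoc.} \textbf{77} 358--368.
\bibitem{bsg26} Bhagwat, P., Strawderman, W. E. and George, E. I. (2026).
Proper Bayes minimax multiple shrinkage estimation. arXiv:2607.23717.
\bibitem{bickel83} Bickel, P. J. (1983). Minimax estimation of the mean of a
normal distribution subject to doing well at a point. In \emph{Recent
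Advances in Statistics} 511--528. Academic Press.
\bibitem{brown71} Brown, L. D. (1971). Admissible estimators, recurrent
diffusions, and insoluble boundary value problems. \emph{Ann. Math.
Statist.} \textbf{42} 855--903.
\bibitem{chen88} Chen, S.-Y. (1988). Restricted risk Bayes estimation for
the mean of the multivariate normal distribution. \emph{J. Multivariate
Anal.} \textbf{24} 207--217.
\bibitem{em71} Efron, B. and Morris, C. (1971). Limiting the risk of Bayes
and empirical Bayes estimators, Part I. \emph{J. Amer. Statist. Assoc.}
\textbf{66} 807--815.
\bibitem{fsw98} Fourdrinier, D., Strawderman, W. E. and Wells, M. T. (1998).
On the construction of Bayes minimax estimators. \emph{Ann. Statist.}
\textbf{26} 660--671.
\bibitem{george86} George, E. I. (1986). Minimax multiple shrinkage
estimation. \emph{Ann. Statist.} \textbf{14} 188--205.
\bibitem{glx06} George, E. I., Liang, F. and Xu, X. (2006). Improved minimax
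predictive densities under Kullback--Leibler loss. \emph{Ann. Statist.}
\textbf{34} 78--91.
\bibitem{gross75} Gross, L. (1975). Logarithmic Sobolev inequalities.
\emph{Amer. J. Math.} \textbf{97} 1061--1083.
\bibitem{hv93} Han, T. S. and Verd\'u, S. (1993). Approximation theory of
output statistics. \emph{IEEE Trans. Inform. Theory} \textbf{39} 752--772.
\bibitem{hl52} Hodges, J. L. and Lehmann, E. L. (1952). The use of previous
experience in reaching statistical decisions. \emph{Ann. Math. Statist.}
\textbf{23} 396--407.
\bibitem{huber64} Huber, P. J. (1964). Robust estimation of a location
parameter. \emph{Ann. Math. Statist.} \textbf{35} 73--101.
\bibitem{jz09} Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood
empirical Bayes estimation of normal means. \emph{Ann. Statist.}
\textbf{37} 1647--1684.
\bibitem{kg26} Koenker, R. and Gu, J. (2026). Robustifying empirical Bayes.
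arXiv:2603.00704.
\bibitem{komaki01} Komaki, F. (2001). A shrinkage predictive distribution
for multivariate normal observables. \emph{Biometrika} \textbf{88} 859--864.
\bibitem{lp17} Last, G. and Penrose, M. (2017). \emph{Lectures on the
Poisson Process}. Cambridge University Press.
\bibitem{lk26} Li, X. and Komaki, F. (2026). Markov potential priors for
prediction in Gamma models. arXiv:2611.19374.
\bibitem{lb04} Liang, F. and Barron, A. (2004). Exact minimax strategies for
predictive density estimation, data compression, and model selection.
\emph{IEEE Trans. Inform. Theory} \textbf{50} 2708--2726.
\bibitem{lb14} Ling, C. and Belfiore, J.-C. (2014). Achieving AWGN channel
capacity with lattice Gaussian coding. \emph{IEEE Trans. Inform. Theory}
\textbf{60} 5918--5929.
\bibitem{marazzi85} Marazzi, A. (1985). On constrained minimization of the
Bayes risk for the linear model. \emph{Statist. Decisions} \textbf{3}
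277--296.
\bibitem{ord} Ordentlich, E. (2020). Denoising as well as the best of any
two denoisers. arXiv:2007.05905.
\bibitem{stein56} Stein, C. (1956). Inadmissibility of the usual estimator
for the mean of a multivariate normal distribution. In \emph{Proc. Third
Berkeley Symp. Math. Statist. Probab.} \textbf{1} 197--206.
\bibitem{stein81} Stein, C. (1981). Estimation of the mean of a multivariate
normal distribution. \emph{Ann. Statist.} \textbf{9} 1135--1151.
\bibitem{yang00} Yang, Y. (2000). Mixing strategies for density estimation.
\emph{Ann. Statist.} \textbf{28} 75--87.
\end{thebibliography}

\end{document}
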